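# Unit-demand pricing in time 2^{O(1/ε)}·poly(N), and a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller prices $n$ items for a unit-demand buyer with independent values. We give a deterministic algorithm that obtains a $(1-\varepsilon)$-fraction of the optimal item-pricing revenue in time $2^{O(1/\varepsilon)}N^{O(1)}$, where $N$ is the input length. It works for arbitrary finitely supported distributions. In previous approximation schemes, the exponent of $N$ grows with $1/\varepsilon$. We also show that the dependence on $\varepsilon$ is optimal under Gap-ETH, up to the constant in the exponent. Unless P = NP there is no FPTAS, even for additive error and values in $[0,1]$. This answers a question of Cai and Daskalakis.

## 1. Introduction

The buyer has independent values $v_1,\dots,v_n\ge0$. The seller posts prices $p\in[0,\infty]^n$, where $\infty$ means that the item is not offered. Put $v_0=p_0=0$ for buying nothing. The buyer chooses an index $i\in\{0,\dots,n\}$ maximizing $v_i-p_i$ and pays $p_i$.

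Let $R^+(p)$ and $R^-(p)$ be the expected payments when ties are broken for and against the seller. Let $\mathrm{OPT}=\sup_pR^+(p)$. An *explicit* instance lists finitely many rational values and probabilities for each item. Its bit length is $N$.

### Previous results

Chawla, Hartline and Kleinberg [CHK] gave a constant-factor approximation. Cai and Daskalakis [CD] gave the first approximation schemes. Their main theorem achieves additive error $\varepsilon$ for values in $[0,1]$ in time $n^{O(\varepsilon^{-4}\log^3(1/\varepsilon))}$. They also achieve a factor $1-\varepsilon$ in three settings:

- values in $[u,ru]$, in time $n^{\mathrm{poly}(\log r,1/\varepsilon)}$;
- monotone hazard rate (MHR) distributions, in time $n^{O(\varepsilon^{-7})}$;
- regular distributions, in quasi-polynomial time.

They ask whether time polynomial in $n$ and $1/\varepsilon$ is possible for values in $[0,1]$.

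The best previous algorithm is due to Bowers, Garbea, Pountourakis and Taggart [BGPT]. It is a multiplicative PTAS for explicit instances and for regular distributions. It enumerates $M$ quantiles of the buyer's utility to achieve error $O(\log M/M)$, so the degree of its running time also grows with $1/\varepsilon$.

Chen, Diakonikolas, Paparas, Sun and Yannakakis [CDPSY] proved that exact optimization is NP-hard. They note that their results do not preclude an FPTAS.

### New results

**Theorem 1.** Given an explicit instance and $\varepsilon\in(0,1)$, a deterministic algorithm finds prices with $R^-(p)\ge(1-\varepsilon)\mathrm{OPT}$ in time $2^{O(1/\varepsilon)}N^{O(1)}$.

**Theorem 2.** Consider finding prices with $R^+(p)\ge \mathrm{OPT}-\varepsilon$ for explicit instances with values in $[0,1]$ and at most seven values per item.

1. Unless P = NP, this cannot be done in time $\mathrm{poly}(N,1/\varepsilon)$, even if all numbers are written in unary.
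2. Under Gap-ETH, it cannot be done in time $2^{o(1/\varepsilon)}N^{O(1)}$.
3. Under ETH, it cannot be done in time $2^{O(\varepsilon^{-\beta})}N^{O(1)}$ for any constant $\beta<1$.

These instances have $\mathrm{OPT}\le1$, so the lower bounds also apply to multiplicative approximation. Both theorems hold for every tie-breaking rule.

The algorithm extends to the other input models of [CD]. There, each distribution $F_i$ is given by samples, or by an oracle for its distribution function together with an *anchor* $x_i$. An anchor satisfies $F_i(x_i)\in[c_1,c_2]$ for fixed constants $0<c_1<c_2<1$.

**Corollary 3.** In these models one can achieve:

1. additive error $\varepsilon$ for values in $[0,1]$, in time $2^{O(1/\varepsilon)}\mathrm{poly}(n)$;
2. a factor $1-\varepsilon$ for values in $[u,ru]$, in time $2^{O(1/\varepsilon)}\mathrm{poly}(n,r)$;
3. a factor $1-\varepsilon$ for regular distributions, including MHR ones, in time $2^{O(1/\varepsilon)}\mathrm{poly}(n)$.

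Polynomial factors in the bit lengths of the given numbers are suppressed. With samples, the guarantees hold with high probability.

### Method

As in [BGPT], we guess information about the buyer's utility under optimal prices and optimize subject to the guess. Segev and Singla [SS] use a related strategy for stochastic probing. Our task is to make the whole guess only $O(1/\varepsilon+\log n)$ bits long.

We first replace the buyer's choice by a race between Poisson processes (§3). We describe the optimal race by adaptive bisection, in the manner of Birman and Solomyak [BS] (§4). This gives a linear program whose rounding loss is a bilinear form. For an item of "size" $L\varepsilon$, a further $O(L)$ bits control that form (§5). Color coding [AYZ] matches these bits to items (§6).

Throughout, $O(\cdot)$ hides absolute constants, which we do not optimize.

## 2. Preliminaries

It suffices to achieve a factor $1-O(\varepsilon)$ when $\varepsilon=1/k$ and $k\ge4$ is a power of two.

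Fix the values. The *deficit* of a choice $J$ at prices $q$ is $\max_i(v_i-q_i)-(v_J-q_J)$. The next lemma is the discounting argument attributed to Nisan in [CHK].

**Lemma 4.** Let $J$ have deficit at most $\Delta$ at $q$.

(a) If $I$ is an optimal choice at $(1-\varepsilon)q$, then $q_I\ge q_J-\Delta/\varepsilon$.

(b) If $(1-\varepsilon)p\le q\le(1-\varepsilon+\varepsilon^2)p$ and $I$ is an optimal choice at $p$, then $q_J\ge(1-\varepsilon)^2p_I-\Delta/\varepsilon$.

*Proof.* Add $v_J-q_J\ge v_I-q_I-\Delta$ to the inequality saying that $I$ is at least as good as $J$ at the other prices. In (a) this gives $\varepsilon q_I\ge\varepsilon q_J-\Delta$. In (b) it gives
$$\varepsilon p_J\ge p_J-q_J\ge p_I-q_I-\Delta\ge(\varepsilon-\varepsilon^2)p_I-\Delta,$$
and we use $q_J\ge(1-\varepsilon)p_J$. ∎

We will prove the following normalized statement.

**Proposition 5.** Given an explicit instance with $\Pr[v_i=0]\ge\varepsilon/n$ for all $i$, one can compute a list of price vectors in time $2^{O(k)}N^{O(1)}$. If $\mathrm{OPT}\le1$, some vector in the list has $R^-\ge\mathrm{OPT}-O(\varepsilon)$.

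*Proof of Theorem 1 from Proposition 5.* Let $R_1=\max_{i,t}t\Pr[v_i\ge t]$, which we may assume positive. Then $R_1\le\mathrm{OPT}\le nR_1$. Try dividing all values by $2^jR_1$ for $0\le j\le\lceil\log_2n\rceil$. One of these scalings has $\frac12\le\mathrm{OPT}\le1$.

Next, independently replace each value by zero with probability $\varepsilon/n$. With probability at least $1-\varepsilon$ nothing is replaced. Conditioned on any set of replacements, any prices earn at most $\mathrm{OPT}$. Hence the new optimum lies in $[(1-\varepsilon)\mathrm{OPT},\mathrm{OPT}]$, and the new $R^-(p)$ exceeds the old by at most $\varepsilon\,\mathrm{OPT}$.

Apply Proposition 5 for each scaling, and return the candidate that is best in the original instance. We can evaluate $R^-$ exactly in polynomial time, because the probability that a given item wins with a given value is a product over the other items. ∎

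Until the end of §6, assume the hypotheses of Proposition 5, including $\mathrm{OPT}\le1$. The running time bound will not use the latter.

**Lemma 6.**

(a) $\Pr[\max_iv_i\ge t]\le1/t$ for all $t>0$.

(b) For all prices $p$, we have $\sum_{i:\,2\le p_i<\infty}p_i\Pr[v_i\ge p_i]\le2$.

(c) Let $\mathcal E$ be the event that two or more values are at least $k$. For all prices $p$ and every random index $J$ with $v_J\ge p_J$, we have $\mathbb E[p_J\mathbf 1_{\mathcal E}]\le4\varepsilon$.

*Proof.* For (a), price every item at $t$.

For (b), offer only the items in the sum. By (a), with probability at least $1/2$ all values other than $v_i$ are below $2$, independently of $v_i$. So the revenue is at least half the sum.

For (c), prices below $2$ contribute at most $2\Pr[\mathcal E]\le2\varepsilon$. Any other item $i$ contributes at most $p_i\Pr[v_i\ge p_i]\Pr[\max_{j\ne i}v_j\ge k]$. Now apply (a) and (b). ∎

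**The price grid.** Let $v_{\max}$ be the largest possible value. Raising all prices below $\varepsilon$ to $\varepsilon$ loses at most $\varepsilon$. So there is a vector $p^*$ with entries in $[\varepsilon,v_{\max}]\cup\{\infty\}$ and $R^+(p^*)\ge\mathrm{OPT}-2\varepsilon$. Let
$$\mathcal P=\{(\varepsilon/2)(1+\varepsilon^2)^j:j=0,1,\dots\}\cap[0,v_{\max}].$$
This set has size and bit length $\mathrm{poly}(N,k)$. Fix $q^*\in(\mathcal P\cup\{\infty\})^n$ with
$$(1-\varepsilon)p^*\le q^*\le(1-\varepsilon+\varepsilon^2)p^*.$$

An *option* $a$ is an item together with a price $q_a\in\mathcal P$. Each item also has a *null option*, meaning that it is not offered. A *selection* $A$ consists of one option per item and defines a price vector $q(A)$. Let $A^*$ be the selection with $q(A^*)=q^*$.

## 3. A Poisson race

Partition the utility axis $[0,\infty)$ into *cells* $[u_c,u_{c-1})$, $c=1,\dots,m$, where
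$$\infty=u_0>u_1=k>u_2>\dots>u_m=0.$$
Put $\delta_1=0$, and $\delta_c=(u_{c-1}-u_c)/\varepsilon$ for $c\ge2$.

For an option $a$ of item $i$, define
$$H_a(c)=-\ln\Pr[v_i-q_a<u_c]\quad(c=0,\dots,m),\qquad h_{ac}=H_a(c)-H_a(c-1).$$
Extend $H_a$ to $[0,m]$ by linear interpolation. It is nondecreasing and $H_a(0)=0$. Also $H_a(m)\le\ln(nk)$, because $\Pr[v_i=0]\ge\varepsilon/n$. For a null option, use $H_a=0$ and $q_a=0$ in all formulas. For a selection $A$, write
$$H_A=\sum_{a\in A}H_a,\qquad W_A=\sum_{a\in A}q_aH_a,\qquad h_{Ac}=\sum_{a\in A}h_{ac}.$$

Give each $a\in A$ an independent Poisson process on $(0,m]$ with mean measure $dH_a$. The item *arrives* at the first point of its process. The probability that it has not arrived by time $c$ is $\Pr[v_i-q_a<u_c]$. We can therefore couple processes and values, independently over items, so that an item arrives in $(c-1,c]$ exactly when its utility lies in cell $c$.

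Let $J$ be the first item to arrive, with $J=0$ if none does. Option $a$ arrives first, at time $t$, with density $e^{-H_A(t)}dH_a(t)$. Hence, for $q=q(A)$,
$$\mathbb E\,q_J=\int_0^m e^{-H_A}\,dW_A.\tag{1}$$

There is a *collision in cell $c$* if $J$ and another item both arrive in $(c-1,c]$. A collision in cell 1 implies $\mathcal E$. So outside $\mathcal E$, the deficit $\Delta$ of $J$ at $q(A)$ satisfies
$$\Delta/\varepsilon\le Z:=\sum_c\delta_c\mathbf 1[\text{collision in cell }c].\tag{2}$$

Define
$$\pi_{Ac}=\delta_c\min(1,h_{Ac}),\qquad S(A)=\sum_c\sum_{a\in A}(q_a-\pi_{Ac})_+\int_{c-1}^ce^{-H_A}\,dH_a.$$

**Lemma 7.** For every partition and every selection $A$,
$$R^-\big((1-\varepsilon)q(A)\big)\ge(1-\varepsilon)\big(S(A)-4\varepsilon\big).$$

*Proof.* Let $I$ be the buyer's choice at $(1-\varepsilon)q(A)$. Lemma 4(a) and (2) give
$$q_I\ge(q_J-Z)_+-q_J\mathbf 1_{\mathcal E}.$$
Condition on option $a$ arriving first at a time in $(c-1,c]$. A collision then has probability at most $\min(1,h_{Ac})$. By Jensen's inequality, the conditional mean of $(q_J-Z)_+$ is at least $(q_a-\pi_{Ac})_+$. Thus $\mathbb E(q_J-Z)_+\ge S(A)$, and Lemma 6(c) finishes the proof. ∎

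## 4. A short description of the optimal race

A *frame* consists of:

- a partition into cells, made of $[k,\infty)$ and the result of at most $17k$ successive bisections of $[0,k)$, so that $m=O(k)$;
- a partition of $(0,m]$ into *slices*, obtained from the intervals $(c-1,c]$ by at most $C_0(k+\log n)$ bisections;
- a nonincreasing function $g:(0,m]\to\{0,\varepsilon,2\varepsilon,\dots,1\}$ that is constant on each slice.

Slices are open on the left and closed on the right. The absolute constant $C_0$ comes from the proof below.

A binary forest is described by $O(1)$ bits per node, and $g$ is described by a monotone lattice path. So there are $2^{O(k+\log n)}$ frames, and we can enumerate them.

Given a frame, let $g_c$ be the maximum of $g$ on $(c-1,c]$. Call cell $c$ *wide* if $\delta_cg_c^2>4\varepsilon^2$, and in that case put
$$\kappa_c=\frac{8\varepsilon}{g_c\sqrt{\delta_c}}.$$
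Define the *size* and *worth* of an option by
$$s_a=(1+q_a)\int_0^m g\,dH_a,\qquad w_a=q_a\int_0^m g^4\,dH_a.$$

**Lemma 8.** Some frame satisfies:

- **(F1)** $g^4\le e^{-H_{A^*}}$ on $(0,m]$;
- **(F2)** $h_{A^*c}\le\kappa_c$ for every wide cell $c$;
- **(F3)** $\sum_{a\in A^*}s_a\le16$;
- **(F4)** $\sum_{a\in A^*}w_a\ge\mathrm{OPT}-O(\varepsilon)$.

*Proof.* **The cells.** Put
$$\Gamma(u)=\Pr[v_i-q_i^*<u\text{ for all }i\in[n]]^{1/4},\qquad \mu([u,u'))=\Gamma(u')-\Gamma(u).$$
The measure $\mu$ has total mass at most 1. By Lemma 6(a), $\mu([T,\infty))\le1-\Gamma(T)^4\le1/T$.

Starting from $[0,k)$, bisect an interval $U$ whenever $|U|\,\mu(U)^2>\varepsilon^3$. Consider the bisected intervals of length $\varepsilon\delta$, where $\delta\le k^2$ is an integer power of two. They are disjoint, and each has measure greater than $\varepsilon/\sqrt\delta$. So there are at most $k\sqrt\delta$ of them.

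For $\delta>1$ we use a better bound. Take $T=\delta^{3/4}$. At most $kT/\delta+1$ of these intervals start below $T$, and at most $k\sqrt\delta/T$ start at or above $T$. This is at most $2k\delta^{-1/4}+1$ in total. The number of bisections is therefore at most
$$k\sum_{j\ge0}2^{-j/2}+2k\sum_{j\ge1}2^{-j/4}+2\log_2k\le17k.$$

For the resulting cells, write $H=H_{A^*}$, $h_c=h_{A^*c}$ and $\gamma=e^{-H/4}$. Then $\gamma(c)=\Gamma(u_c)$. The measure $\mu_c$ of cell $c$ satisfies
$$\mu_c=\gamma(c-1)(1-e^{-h_c/4}),\qquad\delta_c\mu_c^2\le\varepsilon^2.\tag{3}$$

**The slices.** Starting from the unit intervals, bisect an interval whenever $\gamma$ drops by more than $\varepsilon$ across it. Every slice that is not a unit interval is half of a bisected interval $P$. The function $H$ is linear on $P$. Let $h(P)$ be its increase. We count these slices in three groups.

- Suppose $h(P)\le8$. The drops of $\gamma$ on the two halves of $P$ are within a factor $e$ of each other, so each exceeds $\varepsilon/4$. There are at most $4k$ such slices.
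- Suppose $h(P)>8$ and $\gamma>\varepsilon$ at the left end of the slice. Then $\gamma$ shrinks by a factor of at least $e$ across the slice. There are at most $1+\ln k$ such slices.
- In the remaining case, $h(P)>8$ and $P$ contains the first point where $\gamma=\varepsilon$. These intervals $P$ are nested. Along the chain, $h(P)$ at least halves at each step and stays in $(8,n\ln(nk)]$. There are $O(\log(nk))$ such slices.

So there are $O(k+\log n)$ slices. On a slice with right end $t$, set $g=\varepsilon\lfloor\gamma(t)/\varepsilon\rfloor$. Then
$$g\le\gamma\le g+2\varepsilon,\tag{4}$$
which gives (F1).

**Proof of (F2).** For a wide cell, (3) and $\gamma(c-1)\ge g_c$ give $1-e^{-h_c/4}\le\varepsilon/(g_c\sqrt{\delta_c})<\frac12$. Now use $-\ln(1-x)\le2x$ for $0\le x\le\frac12$.

**Proof of (F3).** If $q_a\ge2$, then $\Pr[v_i\ge q_a]\le\frac12$, and so $H_a(m)\le2\Pr[v_i\ge q_a]$. Also $\int\gamma\,dH\le4$. By Lemma 6(b),
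$$\sum_{a\in A^*}(1+q_a)\int\gamma\,dH_a\le3\int\gamma\,dH+\sum_{a\in A^*:\,q_a\ge2}q_aH_a(m)\le16.\tag{5}$$
Since $g\le\gamma$, (F3) follows.

**Proof of (F4).** Run the race for $A^*$. A collision in cell $c$ requires the union of the processes to have no point in $(0,c-1]$ and at least two points in $(c-1,c]$. Its probability is at most
$$\gamma(c-1)^4\min(1,h_c)^2\le25\mu_c^2,$$
because $1-e^{-h/4}\ge\min(1,h)/5$. By (3), $\mathbb EZ\le25m\varepsilon^2=O(\varepsilon)$. Apply Lemma 4(b) outside $\mathcal E$, together with (2) and Lemma 6(c):
$$\mathbb E\,q^*_J\ge(1-\varepsilon)^2\big(R^+(p^*)-4\varepsilon\big)-\mathbb EZ\ge\mathrm{OPT}-O(\varepsilon).$$
By (1), the left side equals $\int\gamma^4\,dW_{A^*}$. By (4), $\gamma^4-g^4\le8\varepsilon\gamma$. So by (5), replacing $\gamma^4$ with $g^4$ loses at most $128\varepsilon$. ∎

## 5. Types of large options

Fix any frame. For a real vector $\xi$ indexed by options, put
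$$H_\xi=\sum_a\xi_aH_a,\qquad W_\xi=\sum_a\xi_aq_aH_a,\qquad\|\xi\|=\sum_a|\xi_a|s_a.$$
Let $e_a$ be the unit vector of option $a$. The rounding loss will be measured by the bilinear form
$$B(\xi,\zeta)=\int_0^m g^4H_\xi\,dW_\zeta.$$

Write $\varphi_a=(1+q_a)H_a$ and $\rho_a=q_a/(1+q_a)$. Since $g$ is nonincreasing, $g(t)\varphi_a(t)\le\int_0^tg\,d\varphi_a\le s_a$. Hence
$$B(e_a,e_b)=(1-\rho_a)\rho_b\,Q_{ab},\qquad Q_{ab}:=\int g^4\varphi_a\,d\varphi_b\in[0,s_as_b].\tag{6}$$
In particular, $|B(\xi,\zeta)|\le\|\xi\|\,\|\zeta\|$.

For $j\in[k]$, let $\tau_j$ be the largest $t$ with $g(t)\ge j\varepsilon$, or $0$ if there is none. For $t\in(0,m]$, we have $g(t)\ge j\varepsilon$ exactly when $t\le\tau_j$.

Call an option *small* if $s_a\le\varepsilon$. Otherwise call it *large*, of *level* $\lceil s_a/\varepsilon\rceil$. For two options of level $L$, (6) bounds $B(e_a-e_b,e_a-e_b)$ only by $O(L^2\varepsilon^2)$. The next lemma saves a factor $L$ at a cost of $O(L)$ bits.

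**Lemma 9.** The options of level $L$ can be efficiently partitioned into $2^{O(L)}$ *types* so that any two options $a,b$ of the same type satisfy
$$B(e_a-e_b,e_a-e_b)\le6L\varepsilon^2.$$
The two options may belong to different items.

*Proof.* For an option $a$, let $f_j=\varphi_a(\tau_j)$. This sequence is nonincreasing, and $s_a=\varepsilon\sum_jf_j$. Define $\psi_a(j)=j\varepsilon f_j$. Then $0\le\psi_a(j)\le s_a\le L\varepsilon$. Moreover,
$$\psi_a(j+1)-\psi_a(j)=\varepsilon f_{j+1}-j\varepsilon(f_j-f_{j+1}),\qquad \sum_{j<k}j(f_j-f_{j+1})\le\sum_jf_j.$$
So $\psi_a$ has total variation at most $2L\varepsilon$.

Split $[k]$ into at most $L$ blocks, each of at most $\lceil k/L\rceil$ consecutive indices. The type of $a$ records $L$, $\lfloor L\rho_a\rfloor$, and $\lfloor\psi_a(j)/\varepsilon\rfloor$ at the first index $j$ of each block. The last record is a sequence of at most $L$ integers in $[0,L]$ with total variation at most $3L$. Hence there are $2^{O(L)}$ types.

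Let $a$ and $b$ have the same type. At the first index of a block, $|\psi_a-\psi_b|\le\varepsilon$. The block has at most $k/L$ other indices. At each of them, $|\psi_a-\psi_b|$ is at most $\varepsilon$ plus the variations of $\psi_a$ and $\psi_b$ within the block. Therefore
$$\sum_j|\psi_a(j)-\psi_b(j)|\le k\varepsilon+\frac kL\cdot4L\varepsilon=5,\qquad \sum_j(\psi_a(j)-\psi_b(j))^2\le5L\varepsilon.$$

Let $D=\varphi_a-\varphi_b$. It is continuous and piecewise linear with $D(0)=0$, so $\int_0^\tau D\,dD=D(\tau)^2/2$. Thus
$$\begin{aligned}Q_{aa}+Q_{bb}-Q_{ab}-Q_{ba}=\int g^4D\,dD&=\frac12\sum_j\big((j\varepsilon)^4-((j-1)\varepsilon)^4\big)D(\tau_j)^2\\&\le2\varepsilon\sum_j\big(j\varepsilon D(\tau_j)\big)^2\le10L\varepsilon^2.\end{aligned}$$

Finally, expand $B(e_a-e_b,e_a-e_b)$ using (6). Since $|\rho_a-\rho_b|\le1/L$, the weights multiplying $Q_{ab}$, $Q_{ba}$ and $Q_{bb}$ in (6) each differ from $(1-\rho_a)\rho_a\le\frac14$ by at most $1/L$. The result is at most $\frac14\cdot10L\varepsilon^2+\frac3L(L\varepsilon)^2\le6L\varepsilon^2$. ∎

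## 6. The algorithm

We use perfect hash families [AYZ, NSS]. For $1\le r\le n$, one can construct in time $2^{O(r)}n^{O(1)}$ a family of maps $[n]\to[r]$ such that every $r$-element set is mapped bijectively by some member.

A *guess* consists of:

- a frame;
- an integer $0\le r\le\min(n,16k)$;
- a coloring $\chi:[n]\to[r]$ from the hash family, omitted if $r=0$;
- a type for each color, with levels $L_1,\dots,L_r$ summing to at most $32k$.

There are $2^{O(k)}$ sequences of levels, and $\prod_\ell2^{O(L_\ell)}=2^{O(k)}$ choices of types for each. So there are $2^{O(k)}n^{O(1)}$ guesses.

An option $a$ of item $i$ is *admissible* if $h_{ac}\le\kappa_c$ for all wide $c$, and $a$ either is small or has the type assigned to color $\chi(i)$. Consider this linear program in variables $x_a\ge0$ over the admissible options:
$$\begin{aligned}\text{maximize }\ &\textstyle\sum_aw_ax_a\\ \text{subject to }\ &\textstyle\sum_{a\text{ of item }i}x_a=1&&(i\in[n]),\\ &\textstyle\sum_{a\text{ large, of color }\ell}x_a=1&&(\ell\in[r]),\\ &H_x(\tau_j)\le4\ln\tfrac1{j\varepsilon}&&(j\in[k]),\\ &\textstyle\sum_ah_{ac}x_a\le\kappa_c&&(c\text{ wide}),\\ &\textstyle\sum_as_ax_a\le16.\end{aligned}$$
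The third group of constraints is equivalent to $g^4\le e^{-H_x}$ on $(0,m]$.

**Lemma 10.** For every feasible $x$, some selection $A$ contained in the support of $x$ has $S(A)\ge\sum_aw_ax_a-O(\varepsilon)$.

*Proof.* Let $y_i$ be the total $x$-mass on the large options of item $i$. Make the following draws independently.

- For each color $\ell$, draw a large option $\beta_\ell$ of that color with probabilities $x_a$.
- For each item $i$, draw a small option $\sigma_i$ with probabilities $x_a/(1-y_i)$. If $y_i=1$, let $\sigma_i$ be null; it will never be used.

Item $i$ receives $\beta_{\chi(i)}$ if that is one of its own options, and $\sigma_i$ otherwise. Let $A$ be the resulting selection and $X$ its indicator vector. Then $\mathbb EX=x$.

**Step 1: $\mathbb EB(X-x,X-x)\le304\varepsilon$.** Write
$$X-x=(X-\mathbb E[X\mid\beta])+(\mathbb E[X\mid\beta]-x).$$
The cross terms in $B$ have mean zero. Put $z_i=\mathbb E\,e_{\sigma_i}$, so that $\|z_i\|\le\varepsilon$.

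Given $\beta$, the first part is a sum of the independent centered vectors $e_{\sigma_i}-z_i$, over the items that receive small options. Since $B(z_i,z_i)\ge0$, it contributes at most
$$\sum_i(1-y_i)\,\mathbb EB(e_{\sigma_i},e_{\sigma_i})\le\sum_{a\text{ small}}x_as_a^2\le16\varepsilon.$$

For the second part, let $i(a)$ be the item of option $a$. Then
$$\mathbb E[X\mid\beta]=\sum_iz_i+\sum_\ell Y_\ell,\qquad Y_\ell=e_{\beta_\ell}-z_{i(\beta_\ell)}.$$
The $Y_\ell$ are independent. So this part contributes $\frac12\sum_\ell\mathbb EB(Y_\ell-Y_\ell',Y_\ell-Y_\ell')$, where $Y'_\ell$ is an independent copy of $Y_\ell$. Each difference has the form $(e_a-e_b)-(z-z')$, where $a$ and $b$ have the same type, $\|e_a-e_b\|\le2L_\ell\varepsilon$ and $\|z-z'\|\le2\varepsilon$. By Lemma 9, the contribution is at most
$$\frac12\sum_\ell(6L_\ell+8L_\ell+4)\varepsilon^2\le9\varepsilon^2\sum_\ell L_\ell\le288\varepsilon.$$

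**Step 2: $\mathbb Eh_{Ac}^2\le8\kappa_c^2$ for wide $c$.** The choices of two distinct large options are mutually exclusive or independent, so $\mathbb EX_aX_b\le x_ax_b$. The same inequality holds for two distinct small options. The only additional case is that of different items $i,i'$ of the same color, where it follows from $1-y_i-y_{i'}\le(1-y_i)(1-y_{i'})$.

Split $h_{Ac}$ into its large and small parts. Each has second moment at most
$$\Big(\sum_ax_ah_{ac}\Big)^2+\sum_ax_ah_{ac}^2\le2\kappa_c^2,$$
by feasibility and admissibility. The claim follows from $(s+t)^2\le2s^2+2t^2$.

**Step 3: bounding $S(A)$.** Put $\omega=g^4(1+H_x-H_A)_+$. Since $g^4\le e^{-H_x}$ and $(1+t)_+\le e^t$, we have $\omega\le e^{-H_A}$. Where $g>0$, we have $H_x\le2\ln(g^{-2})\le2(g^{-2}-1)$. Hence also $\omega\le2g^2$. It follows that
$$\begin{aligned}S(A)&\ge\sum_c\sum_{a\in A}(q_a-\pi_{Ac})\int_{c-1}^c\omega\,dH_a\\&\ge\int g^4(1+H_x-H_A)\,dW_A-2\sum_c\pi_{Ac}\int_{c-1}^cg^2\,dH_A.\end{aligned}$$
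The first integral has mean $\sum_aw_ax_a-\mathbb EB(X-x,X-x)$, which Step 1 controls. It remains to bound the last sum.

A wide cell contributes at most $\delta_cg_c^2h_{Ac}^2$ to it. By Step 2, this has mean at most $512\varepsilon^2$, and there are $O(k)$ cells.

Any other cell has $\delta_cg_c\le4\varepsilon$, because $g_c=0$ or $g_c\ge\varepsilon$. These cells together contribute at most $4\varepsilon\int g\,dH_A$, whose mean is at most $4\varepsilon\sum_as_ax_a\le64\varepsilon$.

Thus $\mathbb ES(A)\ge\sum_aw_ax_a-O(\varepsilon)$. ∎

*Proof of Proposition 5.* For each guess with a feasible program, compute an optimal vertex $x$. For every selection $A$ contained in the support of $x$, add $(1-\varepsilon)q(A)$ to the list.

The program has $n+O(k)$ constraints besides nonnegativity, so a vertex has at most $n+O(k)$ positive coordinates. Suppose item $i$ has $d_i\ge1$ of them. The number of selections in the support is
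$$\prod_id_i\le2^{\sum_i(d_i-1)}=2^{O(k)}.$$
The total running time is therefore $2^{O(k)}N^{O(1)}$.

For correctness, take the frame of Lemma 8. By (F3), $A^*$ has at most $16k$ large options, and their levels sum to at most $32k$. Some guess colors their items bijectively and assigns each color the correct type. For this guess, (F1)–(F3) show that the indicator vector of $A^*$ is feasible. By (F4), the program has value at least $\mathrm{OPT}-O(\varepsilon)$. Lemmas 10 and 7 then give a listed vector with $R^-\ge\mathrm{OPT}-O(\varepsilon)$.

**Precision.** The irrational data are handled as follows.

- Replace each $\kappa_c$ by a rational in $[\kappa_c,2\kappa_c]$. This changes only constants.
- Replace $4\ln\frac1{j\varepsilon}$ by a rational upper bound within $\varepsilon$. Step 3 then holds with $e^{-\varepsilon}\omega$ in place of $\omega$, at the cost of a factor $e^{-\varepsilon}$.
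- Replace each $h_{ac}$ by a nonnegative rational in $[h_{ac}-\eta,h_{ac}]$, and compute $H_a$, sizes, worths and types from these rationals.

The last change preserves (F1)–(F3). Lemmas 9 and 10 hold for arbitrary nonnegative $h_{ac}$, so they apply to the rounded data. Both $S(A)$ and $\sum_{a\in A}w_a$ are Lipschitz in the numbers $h_{ac}\in[0,\ln(nk)]$, with constant $\mathrm{poly}(n,k,1+v_{\max})$. So some $\eta$ of polynomial bit length changes them by at most $\varepsilon$. ∎

This completes the proof of Theorem 1.

## 7. The lower bound

Notation in this section is independent of §§3–6. We reduce from maximum independent set.

### Construction

Let $G$ be a graph on $[n]$ with maximum degree at most 3 and independence number $\alpha(G)$. Greedily choose a proper coloring $b_i\in\{1,2,3,4\}$. Number the edges $e=1,2,\dots$; there are at most $3n/2$ of them. Write each edge as $e=(i,j)$ with $b_i>b_j$, and put
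$$d_e=b_i-b_j,\qquad a_i=11-\sum_{e=(i,\cdot)}d_e\in[2,11].$$

Let $1/\lambda\ge1000$ be an integer and let $\nu=\lambda/n$. There is one item per vertex, and $v_i$ has the following atoms.

| Atom | Value | Probability |
|---|---|---|
| main | $b_i$ | $(10-\deg i)\nu$ |
| each edge $e=(i,\cdot)$ | $b_i+\frac e{2n}-(2b_i+1)\nu$ | $\nu$ |
| each edge $e=(\cdot,i)$ | $b_i+\frac e{2n}-2b_i\nu$ | $\nu$ |
| first low | $b_i-2b_i\nu$ | $100\nu^2/b_i$ |
| second low | $b_i-(2b_i+1)\nu$ | $a_i\nu^2/b_i$ |
| zero | $0$ | the rest |

Each item has at most seven values, all below 5. An item is *active* if it is at its main atom (*level* 0) or at the atom of an edge $e$ (*level* $e$). Each item is active with probability $10\nu$ and nonzero with probability at most $10\nu+111\nu^2\le11\nu$. So any given set of items is entirely zero with probability at least $1-11\lambda$.

Write prices as $p_i=b_i-\nu\theta_i$, and put $z_i=\theta_i-2b_i$. The utilities at the five kinds of nonzero atom are, in the order of the table,
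$$\nu\theta_i,\qquad\tfrac e{2n}+\nu(z_i-1),\qquad\tfrac e{2n}+\nu z_i,\qquad\nu z_i,\qquad\nu(z_i-1).$$
We will show that the revenue is governed by
$$\Phi(\theta)=\sum_i\big(-10\theta_i+100\cdot\mathbf 1[z_i\ge0]+a_i\mathbf 1[z_i\ge1]\big)+\sum_{e=(i,j)}d_e\mathbf 1[z_i-z_j\ge1].$$
Put $\Phi_0=\sum_i(100-20b_i)>0$.

**Lemma 11.** $\max_{\theta\ge0}\Phi(\theta)=\Phi_0+\alpha(G)$, and the maximum is attained with $z\in\{0,1\}^n$.

*Proof.* Rounding every $\theta_i$ down to an integer preserves all satisfied indicators, so it does not decrease $\Phi$. The edge terms involving any one vertex total at most 9. If $z_i\ge2$, lowering it to 1 gains at least $10-9$. If $z_i<0$, raising it to 0 increases $\theta_i$ by at most 8 and gains at least $100-80-9$. So we may take $z\in\{0,1\}^n$.

For such $z$, we have $\mathbf 1[z_i-z_j\ge1]=z_i(1-z_j)$, and hence
$$\Phi=\Phi_0+\sum_iz_i-\sum_{e=(i,j)}d_ez_iz_j.$$
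Since $d_e\ge1$, deleting a chosen vertex that has a chosen neighbor does not decrease this expression. Its maximum is therefore $\Phi_0+\alpha(G)$. ∎

**Lemma 12.** $\big|\mathrm{OPT}-R^+(b)-\nu^2(\Phi_0+\alpha(G))\big|=O(\lambda n\nu^2)$.

*Proof.* Ties are broken for the seller throughout.

**Restricting the prices.** We may assume $0<p_i\le b_i$ for all $i$. First, withdrawing a free item never lowers the revenue. Next, compare two ways of offering item $i$ with not offering it.

- At a price above $b_i$, it sells only at edge atoms. The gain is at most $3\nu(b_i+1)\le6\nu b_i$.
- At price $b_i$, the payment changes only if $i$ is active. It then rises by $b_i$ if all other values are zero, and falls by at most 5 otherwise. The gain is at least $10\nu((1-11\lambda)b_i-55\lambda)>6\nu b_i$.

So price $b_i$ beats every higher price, including $\infty$.

**A reference choice.** Let $I$ be the choice at $p$, and $I_0$ the choice at prices $b$. At prices $b$, low atoms have negative utility, and an atom of level $\ell$ has utility in $[\frac\ell{2n}-9\nu,\frac\ell{2n}]$. So $I_0=0$ if no item is active. Otherwise $I_0$ is an active item of the highest level present. At level 0 it has the largest $b_i$. If both endpoints of an edge are present at the highest level, it is the cheaper endpoint. With $b_0=\theta_0=0$,
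$$R^+(p)-R^+(b)=\mathbb E[b_I-b_{I_0}]-\nu\,\mathbb E\theta_I.\tag{7}$$

**Upper bound.** An active item is bought whenever all other values are zero. Hence $\mathbb E\theta_I\ge10\nu(1-11\lambda)\sum_i\theta_i$.

If $I=i$ and $b_i>b_{I_0}$, then one of the following occurs.

1. Item $i$ is at a low atom with nonnegative utility. This contributes at most $\nu^2(100\cdot\mathbf 1[z_i\ge0]+a_i\mathbf 1[z_i\ge1])$ to $\mathbb E[b_I-b_{I_0}]$.
2. Item $i$ is active at the same level as $I_0$. That level must be an edge $e=(i,j)$ with $z_i-z_j\ge1$. Each such edge contributes at most $\nu^2d_e$.
3. Item $i$ is active at a level $\ell$ below the level $\ell'$ of $I_0$. Comparing utilities at $p$ gives $\frac\ell{2n}+\nu\theta_i\ge\frac{\ell'}{2n}-9\nu$, so $0<\ell'-\ell\le2\lambda(\theta_i+9)$. Each positive level carries two atoms of probability $\nu$. By independence, this case has probability at most $10\nu\cdot4\lambda\nu(\theta_i+9)$. The gain is at most 3.

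Substituting in (7),
$$R^+(p)-R^+(b)\le\nu^2\Big(\Phi(\theta)+230\lambda\sum_i\theta_i+1080\lambda n\Big).$$
If $\sum_i\theta_i\le13n$, Lemma 11 gives the required bound. Otherwise, $\Phi(\theta)\le116n-10\sum_i\theta_i$ shows that the first two terms in parentheses have negative sum, and the bound again holds.

**Lower bound.** Take a maximizer of $\Phi$ with $z\in\{0,1\}^n$, so that $\theta_i\in\{2b_i,2b_i+1\}$. An atom of level $\ell$ now has utility in $[\frac\ell{2n}-\nu,\frac\ell{2n}+9\nu]$, so higher levels beat lower ones. Among main atoms, a larger $b_i$ wins. Low atoms have utility at most $\nu$ and lose to every active item. Consequently $b_I\ge b_{I_0}$ always.

Each satisfied indicator in $\Phi$ corresponds to an event as in case 1 or 2: the item is at the relevant low atom, or both endpoints are at the edge's atoms. Intersect each such event with the event that all other values are zero. The resulting events are disjoint, and on them $b_I-b_{I_0}$ equals $b_i$ or $d_e$ respectively. Thus
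$$\mathbb E[b_I-b_{I_0}]\ge(1-11\lambda)\nu^2\Big(\Phi(\theta)+10\sum_i\theta_i\Big).$$
Also $\mathbb E\theta_I\le(10\nu+111\nu^2)\sum_i\theta_i$. Both $\Phi(\theta)$ and $\sum_i\theta_i$ are $O(n)$, so (7) is at least $\nu^2(\Phi_0+\alpha(G)-O(\lambda n))$. ∎

### Proof of Theorem 2

Divide all values by 5, so that they lie in $[0,1]$, and take
$$\varepsilon=\frac{\lambda n\nu^2}5=\frac{\lambda^3}{5n}.$$
Given prices within $\varepsilon$ of optimal, we can compute their revenue exactly. We can also compute $R^+(b)$ and $\Phi_0$. By Lemma 12, this estimates $\alpha(G)$ within $C\lambda n$, for an absolute constant $C$.

*Part 1.* Choose $\lambda=\Theta(1/n)$ with $C\lambda n<\frac12$. The estimate determines $\alpha(G)$, which is NP-hard to compute for maximum degree 3 [GJS]. All values and probabilities, and $\varepsilon$, are ratios of integers bounded by $\mathrm{poly}(n)$.

*Part 2.* Gap-ETH [D16, MR] asserts that, for some constant $\eta>0$, no $2^{o(n)}$-time algorithm distinguishes satisfiable 3-CNF formulas with $n$ variables and $O(n)$ clauses from those in which at most a $(1-\eta)$-fraction of the clauses can be satisfied.

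There is a linear-size, gap-preserving reduction from this problem to independent set in bounded-degree graphs [PY]. The degree can then be reduced to 3 in the standard way: replace a vertex of degree $d>3$ by a path on $2d-1$ vertices, and attach its edges to the odd positions. This increases $\alpha$ by exactly $d-1$.

So for some constant $\eta'>0$, estimating $\alpha(G)$ within $\eta'n$ is impossible in time $2^{o(n)}$. Choose a constant $\lambda$ with $C\lambda<\eta'$. Then $1/\varepsilon=\Theta(n)$, and the claim follows.

*Part 3.* Under ETH, 3-SAT with $s$ clauses has no $2^{o(s)}$-time algorithm [IPZ]. Dinur's PCP theorem [D07] reduces it to a constant-gap instance of size $s\,\mathrm{polylog}\,s$. The argument of Part 2 then applies with $1/\varepsilon=s\,\mathrm{polylog}\,s$. ∎

## 8. Oracle and sample access: proof of Corollary 3

**Bounded values.** Suppose the values lie in $[0,T]$, with $T\ge1$. Round them up to multiples of $\varepsilon^2$, obtaining $\tilde v$. An optimal choice for either of $v,\tilde v$ has deficit at most $\varepsilon^2$ for the other. Lemma 4(a) gives
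$$R_v^-((1-\varepsilon)p)\ge(1-\varepsilon)\big(R^+_{\tilde v}(p)-\varepsilon\big),$$
and the same inequality with $v$ and $\tilde v$ exchanged.

With $\mathrm{poly}(n,T,1/\varepsilon)$ queries or samples, estimate each marginal of $\tilde v$ within total variation distance $\varepsilon/(n(T+1))$. Payments are at most $T+1$, so this changes every revenue by at most $\varepsilon$. Apply Theorem 1 to the estimate and multiply its prices by $1-\varepsilon$. In time $2^{O(1/\varepsilon)}\mathrm{poly}(n,T)$, we obtain revenue at least
$$(1-O(\varepsilon))\mathrm{OPT}-O(\varepsilon).\tag{8}$$
Part 1 is the case $T=1$. For Part 2, scale so that $u=1$. Then $T=r$ and $\mathrm{OPT}\ge1$.

**Regular values.** The revenue curve of a regular distribution is concave and nonnegative. As shown in [CD], this implies
$$t\Pr[v_i\ge t]\le\frac{s\Pr[v_i\ge s]}{F_i(s)}\qquad\text{whenever }t\ge s\text{ and }F_i(s)>0.\tag{9}$$
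We use a truncation argument similar to theirs. With samples, empirical medians serve as anchors. Scale so that the largest anchor is 1. Then $\mathrm{OPT}\ge1-c_2$, and (9) gives $\Pr[v_i\ge t]\le1/(c_1t)$ for $t\ge1$.

Put $K=n^2/(c_1\varepsilon)$, $M=K/\varepsilon$ and $v_i'=\min(v_i,2M)$. Let $\mathcal N_i$ be the event that $v_j<K$ for all $j\ne i$. It is independent of $v_i$ and fails with probability at most $\varepsilon/n$. Every finite price satisfies $p_i\Pr[v_i\ge p_i]\le\mathrm{OPT}$. So under $v$ or $v'$, sales of items $i$ outside $\mathcal N_i$ contribute at most $\varepsilon\,\mathrm{OPT}$ in total.

If $i$ is chosen under $v'$ and $\mathcal N_i$ holds, then $i$ is also chosen under $v$. Therefore
$$R_v^-(p)\ge R^-_{v'}(p)-\varepsilon\,\mathrm{OPT}.\tag{10}$$

Conversely, given $p$, form $p'$ by replacing each price above $M$ with $(1-\varepsilon)M\ge K$. Consider the following events, one for each item.

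- If $p_i\le M$, take the event that $i$ is chosen under $(v,p)$ and $\mathcal N_i$ holds. Then $i$ is an optimal choice under $(v',p')$. Indeed, repriced items have negative utility, and if $v_i$ was truncated then its utility is still at least $M>K$.
- If $p_i>M$, take the event that $v_i\ge M$ and $\mathcal N_i$ holds. Then $i$ has utility at least $K$ under $(v',p')$ and is chosen. By (9), $M\Pr[v_i\ge M]$ is at least $1-\varepsilon$ times the contribution of $i$ to $R_v^+(p)$.

These events are disjoint, so
$$R^+_{v'}(p')\ge(1-\varepsilon)^3R_v^+(p)-\varepsilon\,\mathrm{OPT}.$$
Thus the optimum for $v'$ is at least $(1-4\varepsilon)\mathrm{OPT}$. Apply (8) to $v'$ with $T=2M=\mathrm{poly}(n,1/\varepsilon)$, and then apply (10). Since $\mathrm{OPT}\ge1-c_2$, the total loss is $O(\varepsilon)\mathrm{OPT}$. ∎

The instances in Theorem 2 are not regular. Whether regular or MHR distributions admit an FPTAS remains open.
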